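\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}
\title{Closed forms for the pair correlation function\\ of the $\operatorname{Sine}_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sineb}{\operatorname{Sine}_\beta}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\fp}{\operatorname{f.p.}\!}

\begin{document}
\maketitle

\begin{abstract}
We show that the pair correlation function of the $\Sineb$ process can be written with Bessel functions and quadratures exactly when $\beta\in\{\frac23,1,\frac43,2,3,4,6\}$, and we give formulas for the three new values. Generalized hypergeometric functions give exactly four more values of $\beta$. For $\beta=2p/q\neq2$ in lowest terms, linear differential equations of order $\max(p,q)-1$ are necessary and sufficient to express the function. For irrational $\beta$ it satisfies no algebraic differential equation.
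\end{abstract}

\section{Introduction}

Consider $n$ points on the real line with joint density proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_k e^{-\beta\lambda_k^2/4}.
\]
As $n\to\infty$, their local statistics in the bulk are described by the $\Sineb$ process, which is stationary with intensity $\frac1{2\pi}$ \cite{VV}. We normalize its pair correlation function as
\[
R_\beta(\lambda)=4\pi^2\rho^{(2)}_\beta(0,\lambda),\qquad \lambda>0 .
\]
Write $\sinc x=\frac{\sin x}x$ and $\Si x=\int_0^x\sinc$, and let $j_1=-\sinc'$ and $j_2(x)=\frac3xj_1(x)-\sinc x$ be the spherical Bessel functions. The classical formulas \cite{ForBook} are $R_2(2x)=1-\sinc^2x$ and
\[
R_4(x)=1-\sinc^2x-j_1(x)\Si x,\qquad R_1(2x)=1-\sinc^2x-j_1(x)\left(\Si x-\tfrac\pi2\right).
\]
Qiu, Qu, Yuan, Valk\'o and Venancio \cite{six} found a fourth case: $R_6$ is given by Bessel functions and one integration. We find all cases of this kind.

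Our first result gives the formulas. Throughout, $\theta$ is the Euler operator, here $x\frac d{dx}$. Consider the equations
\begin{align}
(\theta-1)(\theta+\tfrac23)a+\tfrac19x^2a&=-\tfrac23\sinc x,\label{eq:a}\\
\theta(\theta+\tfrac13)b+\tfrac19x^2b&=\tfrac29\sin x,\label{eq:b}\\
\theta(2\theta+1)^2c+x^2(\theta+1)c&=\tfrac38\sin x.\label{eq:c}
\end{align}
Each has a unique entire solution with the parity of its right side, denoted by $a_0,b_0,c_0$. Each also has a unique solution on $(0,\infty)$ that is $O(x^{-2})$ at infinity, denoted by $a_\infty,b_\infty,c_\infty$.

\begin{theorem}\label{thm:formulas}
For $x>0$, with all functions on the right evaluated at $x$,
\begin{align*}
R_3(\tfrac23x)&=1-3x^{-2}(1-\sinc^2)-2j_2a_0+3\left(\Si-\tfrac\pi2-3j_1\right)a_0',\\
R_{4/3}(x)&=1-3x^{-2}(1-\sinc^2)-2j_2a_\infty+3\left(\Si-3j_1\right)a_\infty',\\
R_6(\tfrac23x)&=1-\sinc^2-2x\left(3j_1b_0'+j_2b_0\right),\\
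R_{2/3}(2x)&=1-\sinc^2-2x\left(3j_1b_\infty'+j_2b_\infty\right),\\
R_8(\tfrac12x)&=1-\sinc^2-8j_1\,\theta(2\theta+1)c_0-8xj_2\,(\theta+1)c_0,\\
R_{1/2}(2x)&=1-\sinc^2-8j_1\,\theta(2\theta+1)c_\infty-8xj_2\,(\theta+1)c_\infty.
\end{align*}
\end{theorem}

The third line is a shorter expression for the function found in \cite{six}. To display the Bessel functions, put $G_\nu(x,s)=\pi\left(J_\nu(\frac x3)J_{-\nu}(\frac s3)-J_{-\nu}(\frac x3)J_\nu(\frac s3)\right)$. Variation of parameters gives
\begin{align*}
a_0(x)&=1+x^{1/6}\int_0^xG_{5/6}(x,s)\,s^{-7/6}\left(\tfrac23-\tfrac19s^2-\tfrac23\sinc s\right)ds,\\
a_\infty(x)&=\tfrac23x^{1/6}\int_x^\infty G_{5/6}(x,s)\,s^{-7/6}\sinc s\,ds,\\
b_*(x)&=\tfrac29x^{-1/6}\int_*^xG_{1/6}(x,s)\,s^{-5/6}\sin s\,ds,\qquad *\in\{0,\infty\}.
\end{align*}
The homogeneous part of \eqref{eq:c} is the equation of ${}_1F_2(\frac12;\frac54,\frac54;-\frac{x^2}{16})$.

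Our second result says how far such formulas can go. Consider towers $\CC(\lambda)=K_0\subset\dots\subset K_m$ of differential fields of meromorphic germs. For $d\ge1$, an analytic function on $(0,\infty)$ is \emph{$d$-solvable} if one of its germs lies in a tower where each step adjoins an algebraic element, or a solution of a linear differential equation of order at most $d$ over the preceding field. The equation may be inhomogeneous. Thus $1$-solvable means Liouvillian, and $d=2$ allows Bessel, Whittaker, Gauss and Heun functions of any argument already constructed. The function is \emph{hypergeometrically solvable} if, besides the steps for $d=1$, one only needs to adjoin functions $h(\varphi(\lambda))$. Here $\varphi$ is algebraic and $h(z)$ solves a generalized hypergeometric equation $P(\theta)h=zQ(\theta)h$, with nonzero polynomials $P,Q$ of any degrees.

\begin{theorem}\label{thm:class}
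\begin{enumerate}
\item[(i)] Let $\beta=2p/q$ with coprime positive integers $p,q$, and let $n=\max(p,q)$. Then $R_\beta$ is $d$-solvable if and only if $d\ge n-1$, and it is hypergeometrically solvable if and only if $n\le4$. The least order of a homogeneous linear differential equation over $\CC(\lambda)$ for $R_\beta-1$ is $pq+p+q$.
\item[(ii)] If $\beta$ is irrational, then $R_\beta$ satisfies no algebraic differential equation on any interval $(0,\varepsilon)$. In particular it is not solvable in any of the above senses.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\beta>0$. The function $R_\beta$ is Liouvillian exactly for $\beta\in\{1,2,4\}$. It can be expressed by Bessel functions and quadratures exactly for $\beta\in\{\frac23,1,\frac43,2,3,4,6\}$. It is hypergeometrically solvable exactly for these values and $\beta\in\{\frac12,\frac32,\frac83,8\}$.
\end{corollary}

For $\beta=\frac32$ and $\frac83$ we prove that a hypergeometric formula exists, but we do not write it out.

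Several other descriptions of $R_\beta$ are known. For even $\beta$, Forrester obtained a $\beta$-fold integral \cite{ForBook} and a linear equation of order $\beta+1$, which he related by duality to the parameter $4/\beta$ \cite{For21}. For $\beta=2p/q$, Ha \cite{Ha} found a $(p+q)$-fold integral; see also \cite{Ok}. Forrester, Jancovici and McAnally \cite{FJM} deduced from it a functional equation linking $\beta$ and $4/\beta$. The same symmetry explains the pairs in Theorem \ref{thm:formulas}. Probabilistic representations for all $\beta>0$ appear in \cite{QV,AN,LQVV}, and we start from that of Li, Qu, Valk\'o and Vir\'ag \cite{LQVV}.

The main step of our proof shows that Ha's integral is a bilinear expression, with Laurent polynomial coefficients, in the solutions of two systems of ranks $p+1$ and $q+1$. This uses the observation of Dotsenko and Fateev \cite{DF} that contours of the two types can be moved through each other. We compute the Stokes matrices of the two systems by deforming contours; a two-fold integral is treated in this way in \cite{Ad}. The Galois-theoretic approach to solving by equations of lower order is due to Singer \cite{Si}. The idea of excluding hypergeometric functions through the geometry of their exponential factors comes from Fres\'an and Jossen \cite{FJ}. Part (ii) uses a gap argument in the spirit of \cite{LR}.

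\section{Preliminaries}\label{sec:prelim}

Set $g=\beta/2$. Let $S_s$ be the walk on $\Z_{\ge0}$ that jumps from $k$ to each of $k\pm1$ at rate $k^2$. It is absorbed at $0$ almost surely. For $\Re t\ge0$ put
\[
u_k(t)=E_k\exp\Big(-t\int_0^\infty e^{-gs}S_s\,ds\Big).
\]
Then $u_0=1$, $|u_k|\le1$, and the backward equation is
\begin{equation}\label{eq:u}
g\theta u_k=k^2(u_{k-1}-2u_k+u_{k+1})-ktu_k,\qquad k\ge1,\quad \theta=t\partial_t.
\end{equation}
The following is Theorem 2 and Propositions 4 and 6 of \cite{LQVV}, after a linear time change.

\begin{theorem}[\cite{LQVV}]\label{thm:LQVV}
For $\lambda>0$ we have $R_\beta(\lambda)=1+2\Re\sum_{k\ge1}u_k(\pm ig\lambda)$. Moreover $|u_k(\pm ig\lambda)|\le Ce^{-\delta k^{1/3}}$ with $\delta>0$, locally uniformly in $\lambda>0$.
\end{theorem}

By the two-constants theorem, a bound of the same type holds locally uniformly on $\{\Re t\ge0\}\setminus\{0\}$. So $M(t)=\sum_{k\ge1}u_k(t)$ is continuous on this set and analytic in its interior, and
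\begin{equation}\label{eq:RF}
R_\beta(\lambda)=1+2\Re F_g(\pm ig\lambda),\qquad F_g(t):=M(t)-1/t.
\end{equation}
On any segment $(0,t_0]$ with $\Re t_0\ge0$, the family $(u_k)$ is the only uniformly bounded solution of \eqref{eq:u} with $u_0=1$. Indeed, as in \cite{LQVV}, the Feynman--Kac formula bounds the difference of two such solutions by $CP_k(S_s>0)$ for every $s$.

We will produce solutions of \eqref{eq:u} from the operator
\[
\cL=gt\partial_t-\xi(1+\xi)(\partial_\xi^2+t\partial_\xi).
\]
Let $t$ vary on a ray in $\{\Re t\ge 0\}$, let $\xi$ run over the ray $t\xi\ge0$, and put $W=\xi/(1+\xi)$. Note that $|W|\le1$.

\begin{lemma}\label{lem:P}
Let $P(\xi,t)$ be smooth with $P(0,t)=1$. Suppose that $P$ and its derivatives decay exponentially in $\xi$, locally uniformly in $t$. Put $v_k=-\int W^k\partial_\xi P\,d\xi$. Then $v_0=1$, $\sum_{k\ge1}v_k=\int P\,d\xi$, and $(v_k)$ solves \eqref{eq:u} with the term $\int\cL P\,d(W^k)$ added on the right. In particular, if $t>0$, $\cL P=0$ and $P$ is bounded for $t\le1$, then $M(t)=\int_0^\infty P\,d\xi$.
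\end{lemma}

\begin{proof}
For $k\ge1$ we have $v_k=\int P\,d(W^k)$. Since $\xi(1+\xi)W'=W$ and $W'=(1-W)^2$,
\[
\int\xi(1+\xi)(P''+tP')\,d(W^k)=k\int W^k(P''+tP')\,d\xi=k^2(v_{k-1}-2v_k+v_{k+1})-ktv_k .
\]
For exponentially decaying $f$ we also have
\begin{equation}\label{eq:parts}
\int f\,d(W^k)=-\int W^kf'\,d\xi=-\frac1k\int\xi(1+\xi)f'\,d(W^k).
\end{equation}
Hence $v_k$ decays rapidly in $k$, and Abel summation of $\sum_{k\ge1} W^k=\xi$ gives the sum. Under the last hypotheses $|v_k|\le\sup_\xi|P|$, so $v_k=u_k$.
\end{proof}

We use the basic differential Galois theory of \cite{PS} and three further facts.
\begin{enumerate}
\item[(G1)] For a linear system on $\CC^*$ that is regular singular at $0$, the Galois group over $\CC(t)$ equals the local Galois group at $\infty$. By Ramis's theorem it is generated, as an algebraic group, by the exponential torus, the formal monodromy and the Stokes automorphisms \cite[Theorem 8.10]{PS}.
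\item[(G2)] An irreducible semisimple subalgebra of $\mathfrak{sl}(U)$ that contains a nilpotent with a single Jordan block either equals $\mathfrak{sl}(U)$ or preserves a nondegenerate bilinear form \cite[11.5--11.6]{K1}.
\item[(G3)] An irreducible system on $\CC^*$ that is regular singular at $0$ and has irregularity $1$ at $\infty$ is equivalent to a generalized hypergeometric equation \cite[Theorem 3.7.1]{K2}.
\end{enumerate}

\section{An integral formula for rational $\beta$}\label{sec:Ha}

In Sections \ref{sec:Ha}--\ref{sec:rational} we take $g=p/q$ in lowest terms. For $x\in\R^q$ and $y\in\R^p$ define
\begin{gather*}
w_{N,c}(z)=\prod_{i=1}^N|z_i(1-z_i)|^{c-1}\prod_{i<j}|z_i-z_j|^{2c},\\
\Phi=\frac{w_{q,g}(x)\,w_{p,1/g}(y)}{\prod_{i,j}(x_i-y_j)^2},\qquad \kappa=\sum_jy_j-g\sum_ix_i ,
\end{gather*}
and let $\Omega=(-\infty,0)^q\times(0,1)^p$.

Convergence is decided by power counting. Order the variables by modulus and compare each difference with the larger of the two moduli. If $i$ of the $x$'s and $j$ of the $y$'s shrink to $0$ at scale $r$, then $\Phi\,dx\,dy$ scales like
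\begin{equation}\label{eq:power}
r^{(ig-j)^2/g}.
\end{equation}
For a nonempty cluster the exponent is positive unless $(i,j)=(q,p)$. If $i\ge1$ of the $x$'s tend to $-\infty$ at scale $r$, the scaling is $r^{-i(1+(i-1)g)}$. Therefore $\min(\kappa,1)\Phi$ is integrable on $\Omega$. The image of $\Phi\,dx\,dy$ under $\kappa$ is $(m_0+O(\kappa))\,d\kappa/\kappa$ near $0$, with $0<m_0<\infty$.

The next statement is Ha's formula \cite{Ha} in Laplace-transformed form. We derive it from \eqref{eq:u}, so that no passage to the limit from finite ensembles is needed.

\begin{proposition}\label{prop:Ha}
For $\Re t>0$,
\[
F_g(t)=\frac1{gm_0}\int_\Omega\kappa^2e^{-t\kappa/g}\,\Phi\,dx\,dy .
\]
In particular $F_g(t)\sim g/t^2$ as $t\to+\infty$, and $F_g(t)=o(t^{-2})$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
Let $z_a$ run over all $p+q$ variables, with charge $e_a=-g$ for an $x$ and $e_a=1$ for a $y$. Then $\sum e_a=0$ and $\kappa=\sum e_az_a$. On $\Omega$,
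\[
\Pi(W)=\prod_a\big(1-(1-W)z_a\big)^{e_a}=\sum_{k\ge0}\pi_kW^k
\]
is a probability generating function with mean $\kappa$. Fix $t>0$ and $W\in(0,1)$. Put $s=1-W$ and $v(z)=z(1-z)/(1-sz)$. We claim that
\begin{equation}\label{eq:div}
-gs\sum_a\partial_a\big(v(z_a)\Phi\Pi e^{-t\kappa/g}\big)=\Phi e^{-t\kappa/g}\big(s^2(W\Pi')'+t\kappa\Pi-tW\Pi'\big).
\end{equation}
Since $g-e_a^2=(g-1)e_a$, the left side is $-s\Phi\Pi e^{-t\kappa/g}$ times
\[
\sum_{a,b}e_ae_b\frac{v(z_a)-v(z_b)}{z_a-z_b}-s\sum_a\frac{e_av(z_a)}{1-sz_a}-t\sum_ae_av(z_a),
\]
where the quotient means $v'(z_a)$ for $a=b$. With $U_l=\sum e_a(z_a/(1-sz_a))^l$, this expression equals $-sWU_1^2-s(U_1-WU_2)-t(\kappa-WU_1)/s$. As $\Pi'=U_1\Pi$ and $\Pi''=(U_1^2-U_2)\Pi$, we get \eqref{eq:div}.

Integrate \eqref{eq:div} against $\chi(\kappa/\varepsilon)$, where $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$. The flow of $v$ preserves $\Omega$, and the derivative of $\log\Phi$ along it is bounded, so there are no boundary terms. Since $\sum e_av(z_a)=\kappa+O(\kappa^2)$, the left side tends to $gsm_0$ as $\varepsilon\to0$. Thus
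\begin{equation}\label{eq:gen}
1-W=\frac1{gm_0}\int_\Omega\Phi e^{-t\kappa/g}\big((1-W)^2(W\Pi')'+t\kappa\Pi-tW\Pi'\big).
\end{equation}
Put $r_0=1$ and $r_k(t)=\frac{k^2}{gm_0}\int\pi_k\Phi e^{-t\kappa/g}$ for $k\ge1$. The coefficient of $W^k$ in \eqref{eq:gen} shows that $(r_k)$ solves \eqref{eq:u}. Letting $t\downarrow0$ in \eqref{eq:gen} gives $r_k(0)=1$. Hence $0\le r_k\le1$, and $r_k=u_k$.

It follows that $L:=\sum_{k\ge1} u_k/k=\frac1{gm_0}\int\kappa\Phi e^{-t\kappa/g}$. Dividing \eqref{eq:u} by $k$ and summing gives $gtL'=1-tM$, that is, $F_g=-gL'$. The two asymptotic statements follow from the properties of $\Phi$ noted above.
\end{proof}

\section{Factorization of the integral}\label{sec:factor}

We first study the weight $w=w_{N,c}$, $c>0$, on its own. Let $[n_0,n_1,n_2]$ be the region $z_1<\dots<z_N$ with $n_0,n_1,n_2$ points in $(-\infty,0)$, $(0,1)$, $(1,\infty)$. To form the corresponding \emph{upper cycle}, push $(0,1)$ up to a flat circular arc, turn both half-lines through the upper half-plane to a common direction $\phi\in(0,\pi)$, and continue $w$ analytically. \emph{Lower cycles} are the mirror images. We mark the two kinds by $\pm$ when needed, and write
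\[
T_k=[N-k,0,k],\qquad A_k=[N-k,k,0],\qquad B_k=[0,N-k,k].
\]
We integrate $w\,e^{\tau\sum z_i}f(z)$ over these cycles, where $\Re(\tau e^{i\phi})<0$ and $f$ is symmetric, holomorphic and of polynomial growth on the relevant closed half-plane. Upper cycles can be used for $-\frac\pi2<\arg\tau<\frac{3\pi}2$, and lower cycles in the conjugate sector. Since $c>0$, Cauchy's theorem lets us deform the curves with their endpoints fixed.

Put $\omega=e^{i\pi c}$ and $[k]=\omega^{k-1}+\omega^{k-3}+\dots+\omega^{1-k}$, and let $\genfrac[]{0pt}{}lk$ be the associated Gaussian binomial coefficient. Lay the ray from $0$ in $T_k^\pm$ along the arc and the ray from $1$. A variable gains the factor $-\omega^{\mp1}$ on passing $1$, and $\omega^{\mp2}$ on passing another variable. Summing over shuffles, and absorbing a constant phase into $T_k^\pm$, we obtain
\begin{equation}\label{eq:TB}
T_k^\pm=\sum_{l\ge k}\mathbf C^\pm_{kl}B_l^\pm,\qquad \mathbf C^\pm_{kl}=(-1)^{l-k}\omega^{\mp(l-k)(k+1)}\genfrac[]{0pt}{}lk .
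\end{equation}
The reflection $z\mapsto1-z$ gives a similar expansion of $T_k$ in the $A_l$ with $l\le k$.

Let $\mathbf I(\Gamma;\tau)=(I_0,\dots,I_N)^\top$, where $I_k$ is the integral over $\Gamma$ with $f$ the symmetrization of $z_1\cdots z_k(1-z_{k+1})\cdots(1-z_N)$. Define $H_k$ in the same way with an extra factor $z_{k+1}$. Then $I_k'=kI_k-kH_{k-1}+(N-k)H_k$. Integration by parts in $z_{k+1}$, as in \cite{Ao}, gives $\tau H_k=c(k+1)I_{k+1}-c(N-k)I_k$. Therefore
\begin{equation}\label{eq:system}
\tau I_k'=k\tau I_k+c\big((N-k)(k+1)I_{k+1}-(k^2+(N-k)^2)I_k+k(N-k+1)I_{k-1}\big).
\end{equation}
Rescaling the variables near $0$ and $1$ shows that, as $\tau\to\infty$ in closed subsectors,
\begin{equation}\label{eq:thimble}
\mathbf I(T_k;\tau)=\gamma_k\,e^{k\tau}\tau^{-c(k^2+(N-k)^2)}(\mathbf e_k+o(1)),\qquad\gamma_k\ne0,
\end{equation}
where $\mathbf e_k$ is a coordinate vector. So the $T_k^+$ and the $T_k^-$ are the canonical sectorial bases of the solution space $V$ of \eqref{eq:system}.

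\begin{lemma}\label{lem:stokes}
Let $c$ be rational with denominator exactly $N$, and let $U=\operatorname{span}(T_1,\dots,T_{N-1})$.
\begin{enumerate}
\item[(a)] One Stokes automorphism adds to $T_k$ a combination of the $T_l$ with $k<l<N$, and the other adds a combination of the $T_l$ with $0<l<k$. In both, the coefficient of $T_l$ is nonzero when $|l-k|=1$. Hence $U$ is Galois invariant and $V/U$ is a sum of two invariant lines.
\item[(b)] The image in $\mathfrak{gl}(U)$ of the Lie algebra of the Galois group contains $\mathfrak{sl}(U)$.
\item[(c)] For $N=3,4$, the system defined by $U$ is equivalent to $e^{N\tau/2}$ times a generalized hypergeometric equation in $\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\Re\tau<0$ the cycles $B_l^+$ and $B_l^-$ give the same solution. So $\mathbf S=\mathbf C^+(\mathbf C^-)^{-1}$ is a Stokes matrix. As $\omega^2$ is a primitive $N$th root of unity, $\genfrac[]{0pt}{}Nk=0$ for $0<k<N$. The last columns of $\mathbf C^+$ and $\mathbf C^-$ are thus both equal to $\mathbf e_N+(-\omega)^N\mathbf e_0$. This gives $\mathbf S_{kN}=0$ for $k<N$. From \eqref{eq:TB} we also get
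\[
\mathbf S_{k,k+1}=(\omega-\omega^{-1})[k+1]^2,\qquad [2]\,\mathbf S_{k,k+2}=\omega\,\mathbf S_{k,k+1}\mathbf S_{k+1,k+2},
\]
and $\mathbf S_{k,k+1}\neq0$ for $k+1<N$. Reflection gives the other Stokes matrix. The last assertion follows from (G1), since the other generators are diagonal.

(b) Let $N\ge3$. The image contains $\operatorname{diag}(k)$ and the logarithms of the Stokes matrices, and so it contains each diagonal band of these logarithms. The first band $\mathbf E$ of $\log\mathbf S|_U$ has a single Jordan block, as does the first band of the opposite matrix. Hence the action is irreducible, and the traceless part of the image is semisimple. This settles $N=3$. The second band is $\frac{\omega-\omega^{-1}}{2[2]}\mathbf E^2$, which is nonzero for $N\ge4$. The matrices $\mathbf E$ and $\mathbf E^2\ne0$ cannot both be skew for a nondegenerate form. Now apply (G2).

(c) After multiplication by $e^{-N\tau/2}$, the system and the subspace $U$ are invariant under $I_k(\tau)\mapsto I_{N-k}(-\tau)$. So $U$ descends to an irreducible system in $\tau^2$. For $N=3,4$ exactly two of the exponential factors $(k-\frac N2)\tau$ of $U$ are nonzero, each of slope $\frac12$ in $\tau^2$. The irregularity is $1$, and (G3) applies.
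\end{proof}

We now combine two such systems. The $x$-system has $(N,c,\tau)=(q,g,t)$ and the $y$-system has $(N,c,\tau)=(p,1/g,-t/g)$. For an $x$-cycle $\Gamma$ and a $y$-cycle $\Gamma'$ put
\[
Z^\pm(\Gamma,\Gamma';t)=\int_{\Gamma^\pm}\int_{\Gamma'^{\mp}}\kappa^2e^{-t\kappa/g}\,\Phi\,dy\,dx .
\]
Thus $Z^+$ is defined for $-\frac\pi2<\arg t<\frac{3\pi}2$, and $Z^-$ in the conjugate sector. The two contours meet only at $0$ and $1$, and at positive angles. The integral converges absolutely by \eqref{eq:power}, which also applies at $1$, because $\kappa=0$ when all variables equal $0$ or all equal $1$.

\begin{proposition}\label{prop:factor}
There is a matrix $\mathbf R(t)$ of Laurent polynomials such that, for both signs and all cycles of types $T,A,B$,
\begin{equation}\label{eq:factor}
Z(\Gamma,\Gamma';t)=\mathbf I(\Gamma;t)^\top\,\mathbf R(t)\,\mathbf I(\Gamma';-t/g).
\end{equation}
As $t\to\infty$, the function $Z(T_i,T_j;t)$ is asymptotic to a nonzero multiple of $e^{(i-j/g)t}$ times a power of $t$. For $(i,j)=(0,0)$ and $(q,p)$ the power is $t^{-2}$.
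\end{proposition}

\begin{proof}
For the asymptotics, put the $x$'s and $y$'s on opposite rays and rescale near $0$ and $1$. The limiting integrand has constant phase, so its integral is nonzero.

For fixed $y$ in one open half-plane, $\kappa^2\prod(x_i-y_j)^{-2}$ is an admissible function $f(x)$ on the other half-plane, and vice versa. So $Z^\pm$ respects \eqref{eq:TB} and its reflection in each argument. Hence \eqref{eq:factor} defines holomorphic matrices $\mathbf R^\pm$ on the two sectors. In the bases $T_i,T_j$, the asymptotics and \eqref{eq:thimble} show that $\mathbf R^\pm$ grows at most polynomially at $\infty$ on $\{\pm\Im t\ge0\}$. It also grows at most polynomially at $0$, since the integrals do and \eqref{eq:system} is regular singular there. It remains to show that $\mathbf R^+=\mathbf R^-$ on $\R\setminus\{0\}$. By reflection we may take $t>0$, where the claim is
\begin{equation}\label{eq:commute}
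Z^+(A_i,B_j;t)=Z^-(A_i,B_j;t).
\end{equation}
Turn the rays back to $(-\infty,0)$ and $(1,\infty)$. The two sides then differ only in whether the $x$-arc lies above or below the $y$-arc.

Keep $p,q$ fixed, let $g$ vary near $p/q$, and replace $\kappa^2$ by $\kappa(\kappa-p+gq)$. This factor vanishes when all variables equal $0$ or all equal $1$. So both sides of \eqref{eq:commute} are continuous in $g$, and we may take $g$ irrational. The integrals then converge without this factor. It is recovered by differentiating in $t$, so we drop it.

Give each variable on an arc its own circular arc from $0$ to $1$. For $l$ variables of one type this multiplies the integral by $[1][2]\cdots[l]\neq0$ and a phase, in the same way on both sides. It therefore suffices to interchange an $x$-arc with an adjacent $y$-arc. With the other variables fixed, the integrand is a constant multiple of $D(x)D(y)^{-1/g}(x-y)^{-2}$, where
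\[
D(z)=(z(1-z))^{g-1}e^{tz}\prod_{i}(z-x_{i})^{2g}\prod_{j}(z-y_{j})^{-2}
\]
and the products run over the other variables. By the residue theorem, the interchange alters the integral by a multiple of $\int_0^1D'D^{-1/g}\,dy$. This is zero, because $D^{1-1/g}$ vanishes at both endpoints to order $(g-1)^2/g$.
\end{proof}

The reflection $z\mapsto1-z$ sends $\kappa$ to $-\kappa$. So it exchanges $Z^+$ and $Z^-$, reverses the cycles, and replaces $t$ by $-t$. Replacing $g$ by $1/g$ exchanges the two types of variables. By Proposition \ref{prop:Ha} we therefore have, up to nonzero constants,
\begin{equation}\label{eq:cycles}
F_g(t)\propto Z(T_0,B_0;t),\qquad F_g(-t)\propto Z(T_q,B_0;t),\qquad F_{1/g}(t/g)\propto Z(B_0,T_p;t).
\end{equation}
By \eqref{eq:TB} and its reflection, the cycle $B_0=A_N$ has nonzero components along both $T_0$ and $T_N$.

\section{Proof of Theorem \ref{thm:formulas}}\label{sec:formulas}

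Let $(p,q)$ be $(3,1)$, $(4,1)$ or $(3,2)$, and put $\zeta=qt/2$. For constants $\alpha_\pm$ let $s=\frac12(\alpha_+e^\zeta-\alpha_-e^{-\zeta})$. In the three cases consider, respectively, the equations
\begin{equation}\label{eq:h}
\begin{aligned}
\theta(\theta+\tfrac13)h-\tfrac19\zeta^2h&=\tfrac29s,\\
\theta(2\theta+1)^2h-\zeta^2(\theta+1)h&=\tfrac38s,\\
(\theta-1)(\theta+\tfrac23)h-\tfrac19\zeta^2h&=-\tfrac23s/\zeta .
\end{aligned}
\end{equation}
Write $k_1=e^{-\zeta}(\zeta+1)/\zeta^2$, $k_2=e^{-\zeta}(\zeta^2+3\zeta+3)/\zeta^3$ and $E_1=\int_\zeta^\infty e^{-u}du/u$. For a solution $h$ define, respectively,
\[
\cF[h]=\begin{cases}
\frac12\zeta^{-2}e^{-\zeta}s+3k_1\theta h+\zeta k_2h,\\[2pt]
\frac12\zeta^{-2}e^{-\zeta}s+4k_1\theta(2\theta+1)h+4\zeta k_2(\theta+1)h,\\[2pt]
\frac32\zeta^{-4}e^{-\zeta}s+\frac32\alpha_+\zeta^{-3}(\zeta+1)+\frac32(E_1-3k_1)h'-k_2h .
\end{cases}
\]
Let $h_0$ be the entire solution with $s=\sinh\zeta$ and parity $(-1)^q$. We first prove that
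\begin{equation}\label{eq:Fh}
F_g=\cF[h_0].
\end{equation}

\medskip\noindent\emph{The cases $g=3,4$.} Put $z=1+2\xi$ and $P=e^{-\zeta z}\Pi$, where $\Pi=\sum_{l=0}^g\eta_l(\zeta)z^l$. The equation $\cL P=0$ becomes $g\theta\Pi=(z^2-1)(\Pi_{zz}-\zeta\Pi_z)+g\zeta z\Pi$, that is,
\[
g\theta\eta_l=l(l-1)\eta_l-(l+1)(l+2)\eta_{l+2}+\zeta\big((g-l+1)\eta_{l-1}+(l+1)\eta_{l+1}\big).
\]
Choose $\eta_0,\eta_1$ so that $\Pi(\pm1)=e^{\pm\zeta}$. Then $P(0,t)=1$ and the equation holds at $z=\pm1$, so only the equations with $l\ge2$ need checking. By \eqref{eq:h}, they hold with $h=h_0$ and
\begin{align*}
g=3:&\quad\eta_3=\zeta^2h,\quad\eta_2=3\zeta\theta h,\\
g=4:&\quad\eta_4=\zeta^3h,\quad\eta_3=4\zeta^2\theta h,\quad\eta_2=4\zeta\theta(2\theta+1)h-2\zeta^3h .
\end{align*}
Since $\eta_l=O(\zeta^l)$, the function $P$ is bounded for $t\le1$. Lemma \ref{lem:P} gives $M=\frac12\int_1^\infty e^{-\zeta z}\Pi\,dz$. Here, with $\eta_4=0$ if $g=3$,
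\[
\Pi=\cosh\zeta+z\sinh\zeta+(\eta_2+2\eta_4)(z^2-1)+\eta_3z(z^2-1)+\eta_4(z^2-1)^2.
\]
The first two terms contribute $1/t+\frac12\zeta^{-2}e^{-\zeta}\sinh\zeta$. The other three polynomials contribute $k_1/\zeta$, $k_2/\zeta$ and $4k_2/\zeta^2$ times their coefficients. This gives \eqref{eq:Fh}.

\medskip\noindent\emph{The case $g=3/2$.} Here $\zeta=t$. The kernel $K=e^{-t(\xi+u)}(\xi+u)^g$ satisfies
\[
\cL K=-u(u-1)(K_{uu}+tK_u)+(2u-1)\big((g-1)K_u-tK\big)-g(g-1)K .
\]
With $z=2u-1$ we set
\[
P=\fp\int_1^\infty Kf\,du,\qquad f=\frac{t^{5/2}}{6\sqrt\pi}\,(u(u-1))^{-3/2}\sum_{l=0}^3\eta_l(t)z^l .
\]
The finite part is half of a loop integral around $u=1$, so integration by parts produces no boundary terms. It shows that $\cL P=0$ provided $g\theta f=u(u-1)(f_{uu}-tf_u)+(g+1)zf_u+g(g+1)f$. This is equivalent to
\[
3\theta\eta_l=2(l+1)(l-3)\eta_l-2(l+1)(l+2)\eta_{l+2}+t\big((4-l)\eta_{l-1}+(l+1)\eta_{l+1}\big).
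\]
The exponents of this system at $0$ are $0,-2,-\frac83,-2$. So it has a unique entire solution with $\eta_3(0)=1$. For this solution $\eta_1$ and $h:=\eta_3$ are even, while $\eta_0$ and $\eta_2$ are odd. The equations with $l=3,2$ give $\eta_2=3h'$ and $2\eta_1=9h''+18h'/t-3h$.

Since $\cL P=0$, the value $P(0,t)$ is constant. Evaluating the Gamma integrals gives
\[
3e^tP(0,t)=3h+t(\eta_2+3h)+t^2(\eta_1+2\eta_2+3h)-t^3(\eta_0+\eta_1+\eta_2+h),
\]
so the constant is $1$. The odd and even parts of this identity are
\begin{equation}\label{eq:oddeven}
\begin{aligned}
t^3(\eta_1+h)&=3th+2t^2\eta_2-3\sinh t,\\
t^3(\eta_0+\eta_2)&=3h+t\eta_2+t^2(\eta_1+3h)-3\cosh t .
\end{aligned}
\end{equation}
The first of these is the third equation of \eqref{eq:h}, so $h=h_0$.

For $t\le1$, the ranges $u\ge2$ and $u\le2$ contribute $O(1)$ and $O(t)$ to $P$. So Lemma \ref{lem:P} applies. Integration by parts gives $M=\fp\int_1^\infty e^{-tu}u^{3/2}\tilde f\,du$, where $\tilde f$ is the primitive
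\[
\tilde f=\frac{2t^{5/2}}{3\sqrt\pi}\Big(\eta_2\operatorname{arcosh}z+h\sqrt{z^2-1}-\frac{(\eta_0+\eta_2)z+\eta_1+h}{\sqrt{z^2-1}}\Big).
\]
Differentiating $\int_1^\infty e^{-tu}u^{-1/2}\operatorname{arcosh}(2u-1)\,du=\sqrt{\pi/t}\,E_1(t)$ twice handles the first term. The others are Gamma integrals. We find
\[
M=\tfrac12\eta_2E_1+\tfrac16e^{-t}\Big(4(t+2)\eta_2+(4t+12+\tfrac{15}t)h-(2t^2+3t+3)(\eta_0+\eta_2)-(2t^2+t)(\eta_1+h)\Big).
\]
Substituting \eqref{eq:oddeven} and $\eta_2=3h'$ gives \eqref{eq:Fh}.

\medskip\noindent\emph{The dual values.} Let $h_-$ be the solution of \eqref{eq:h} with $(\alpha_+,\alpha_-)=(0,1)$ that is $O(\zeta^{-2}e^{-\zeta})$ at infinity in $|\arg\zeta|\le\pi$. Then $h_+(\zeta)=(-1)^qh_-(-\zeta)$ is a solution with $(\alpha_+,\alpha_-)=(1,0)$. The difference $h_0-h_+-h_-$ solves the homogeneous equation, whose exponential factors are $\pm\zeta/3$ for $p=3$ and $0,\pm\zeta/2$ for $p=4$.

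Fix the closed upper or lower half-plane. By the Phragm\'en--Lindel\"of principle, a function has at most one decomposition near $\infty$ into terms $e^{\nu t}f_\nu(t)$ with distinct real $\nu$ and holomorphic, polynomially bounded $f_\nu$. Comparing the two extreme terms of $F_g$ in \eqref{eq:cycles} and \eqref{eq:Fh}, we get
\[
Z(T_0,T_p)\propto\cF[h_-],\qquad Z(T_0,T_0)\propto\cF[h_+]\sim g/t^2 .
\]
By reflection, $Z(T_q,T_p)\propto\cF[h_+](-\zeta)$. If $q=2$, take the jump of this relation across $t>0$, with both sides normalized by their asymptotics. On the left, Lemma \ref{lem:stokes}(a) gives a nonzero multiple of $Z(T_1,T_p)$. On the right only $E_1(-\zeta)$ jumps. Hence $Z(T_1,T_p)\propto h_-'$.

Put $i_1=\frac12(k_1(\zeta)-k_1(-\zeta))$, $i_2=-\frac12(k_2(\zeta)+k_2(-\zeta))$ and $\operatorname{Shi}\zeta=\int_0^\zeta\sinh u\,du/u$. Up to a multiple of $h_-'$ in the third case, the sum $\cF[h_+](-\zeta)+\cF[h_-](\zeta)$ equals
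\[
\cG=\begin{cases}
\frac12\zeta^{-2}e^{-\zeta}\sinh\zeta+6i_1\theta h_--2\zeta i_2h_-,\\[2pt]
\frac12\zeta^{-2}e^{-\zeta}\sinh\zeta+8i_1\theta(2\theta+1)h_--8\zeta i_2(\theta+1)h_-,\\[2pt]
\frac32\zeta^{-4}e^{-\zeta}\sinh\zeta+\frac32\zeta^{-3}(\zeta-1)+3(\operatorname{Shi}\zeta-3i_1)h_-'+2i_2h_- .
\end{cases}
\]
We have $F_{1/g}(t/g)\sim g/t^2$ as $t\to+\infty$. So \eqref{eq:cycles} gives
\[
F_{1/g}(t/g)=\cG+\delta_1\cF[h_-]+\delta_2h_-'
\]
for some constants $\delta_1,\delta_2$, with $\delta_2=0$ if $q=1$.

Now let $\zeta\downarrow0$. The left side is $o(\zeta^{-2})$ by Proposition \ref{prop:Ha}. By \eqref{eq:h}, the part of the expansion of $h_-$ with integer exponents begins, in the three cases, with
\[
-\tfrac13\log\zeta,\qquad-\tfrac3{16}\log\zeta,\qquad\tfrac1{2\zeta}+\tfrac12+\tfrac2{15}\zeta\log\zeta .
\]
The remaining part is $O(\zeta^{-2/3})$. Since $i_1=\zeta/3+O(\zeta^3)$ and $i_2=O(\zeta^2)$, we get $\cG=O(1/\zeta)$. The coefficient of $\zeta^{-2}\log\zeta$ in $\cF[h_-]$ is $-1$, $-\frac94$ and $-\frac14$, respectively, and $h_-'$ has no such term. So $\delta_1=0$. In the third case $h_-'\sim-\frac12\zeta^{-2}$, so $\delta_2=0$ as well. Thus $F_{1/g}(t/g)=\cG$.

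Finally put $\zeta=-ix$. In \eqref{eq:RF} this means $\lambda=2x/p$ for the parameter $g$, and $\lambda=2x/q$ for $1/g$. In the first two cases, $ih_0(-ix)$ equals $b_0$ or $c_0$, and $2\Re(ih_-(-ix))$ equals $b_\infty$ or $c_\infty$. In the third case $h_0(-ix)=a_0$ and $2\Re h_-(-ix)=a_\infty$. At $\zeta=-ix$ we also have
\[
\Im k_1=-j_1,\quad\Re k_2=j_2,\quad\Im E_1=\tfrac\pi2-\Si,\quad i_1=-ij_1,\quad i_2=-j_2,\quad\operatorname{Shi}=-i\Si .
\]
Taking real parts of $\cF[h_0]$ and $\cG$ gives the six formulas.\qed

\section{Proof of Theorem \ref{thm:class} for rational $\beta$}\label{sec:rational}

We use the variable $t=ig\lambda$ and work in the upper half-plane. Let $V_x,V_y$ be the solution spaces of the two systems. Let $L$ be their joint Picard--Vessiot field over $\CC(t)$, and $G$ its Galois group. By Proposition \ref{prop:factor}, $Z$ is a $G$-equivariant linear map $V_x\otimes V_y\to L$. By \eqref{eq:RF} and \eqref{eq:cycles}, $R_\beta$ is analytic on $(0,\infty)$ and
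\[
R_\beta-1=F_g(t)+F_g(-t)=Z(v),\qquad v=(\delta T_0+\delta'T_q)\otimes B_0,\qquad\delta\delta'\ne0 .
\]

\medskip\noindent\emph{Sufficiency.} By Lemma \ref{lem:stokes}(a), each system is equivalent over $\CC(t)$ to a block triangular one with blocks of sizes $N-1,1,1$. Taking a cyclic vector in the first block and using variation of parameters, we see that $R_\beta$ is $d$-solvable for every $d\ge\max(n-1,1)$. By Lemma \ref{lem:stokes}(c), it is hypergeometrically solvable when $n\le4$.

\medskip\noindent\emph{The minimal equation.} Its order is the dimension of the span of the $G$-orbit of $Z(v)$. The exponential torus acts on $T_i\otimes T_j$ with weight $i-j/g$. These weights are distinct, except that $(0,0)$ and $(q,p)$ both have weight $0$. Let $V'$ be the span of the $T_i\otimes T_j$ of nonzero weight.

The span of $Gv$ contains the weight components $T_0\otimes T_p$ and $T_q\otimes T_0$. Apply Stokes automorphisms and take weight components repeatedly. By Lemma \ref{lem:stokes}(a), the first vector yields all $T_i\otimes T_j$ with $i<q$, $j>0$, and the second yields all those with $i>0$, $j<p$. So the span contains $V'$. By the same lemma $V'$ is invariant. The group $G$ acts trivially on the quotient by $V'$, because the exponent $cN^2=pq$ in \eqref{eq:thimble} is an integer. Hence the span of $Gv$ is $V'\oplus\CC v_0$, where $v_0$ is the weight zero component of $v$.

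We have $Z(T_i\otimes T_j)\ne0$ by Proposition \ref{prop:factor}. Also $Z(v_0)\sim2g/t^2$, since the weight zero part of $F_g$ is asymptotic to $g/t^2$ in each half-plane. So $Z$ is injective on $V'\oplus\CC v_0$, and the order is $(p+1)(q+1)-1$.

\medskip\noindent\emph{Necessity.} Let $n\ge3$, and let $U$ be the subspace of Lemma \ref{lem:stokes} for the system with $N=n$. Then $G$ maps onto $\PGL(U)$. Suppose that $R_\beta$ lies in a tower whose steps are algebraic, or linear of order at most $n-2$, or, if $n\ge5$, hypergeometric. We derive a contradiction.

Move the base point to a generic point and enlarge the tower as follows. Let $K_1$ be generated by all branches of the algebraic arguments $\varphi$ and all solutions of the pulled-back hypergeometric equations. It is a Picard--Vessiot extension of $\CC(t)$, equal to $\CC(t)$ if there are no hypergeometric steps. In each later step adjoin all conjugates or all solutions. That step is then Picard--Vessiot, with a group of dimension at most
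\[
(n-2)^2+(n-2)<\dim\mathfrak{sl}_{n-1}.
\]
Let $G_l\subset G$ be the Galois group of $LK_l$ over $K_l$. Then $G_{l+1}$ is normal in $G_l$, and $G_l/G_{l+1}$ is a quotient of the group of $K_{l+1}$ over $K_l$.

We claim that $G_1$ maps onto $\PGL(U)$. If not, then $n\ge5$ and the image is trivial, because $\PGL(U)$ is simple. So $K_1$ contains the Picard--Vessiot field of $\operatorname{End}U$. Over the finite extension $K$ generated by the arguments $\varphi$, this field still has group $\PGL(U)$. Thus $\PGL(U)$ is a quotient of the group of $K_1$ over $K$, which is a subdirect product of the groups of the individual equations. A simple nonabelian quotient factors through one of these groups. It then factors through the reductive group of the semisimplification $H$ of that equation.

The Lie algebra of this reductive group is $\mathfrak{sl}(U)\oplus\mathfrak g'$, and $H$ has an irreducible constituent $H_1\otimes H_2$ on which $\mathfrak{sl}(U)$ acts nontrivially through $H_1$. Consider the exponential torus at a place of $K$ above $\infty$. The exponential factors of $U$ are $\tau,2\tau,\dots,(n-1)\tau$, so the torus maps onto the torus of a principal $\mathfrak{sl}_2$ in $\mathfrak{sl}(U)$. Under this $\mathfrak{sl}_2$, a nontrivial irreducible representation of $\mathfrak{sl}_{n-1}$ has highest weight at least $n-2$. Hence $H$ has at least $n-1\ge4$ distinct exponential factors in arithmetic progression. On the other hand, the exponential factors of a pulled-back hypergeometric equation at any place are among $0$ and the multiples of a single factor by roots of unity. They lie on a circle and its center, so at most three are collinear. This proves the claim.

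By Levi's theorem, the Lie algebra of $G_1$ contains a subalgebra $\mathfrak a\cong\mathfrak{sl}_{n-1}$ that acts nontrivially on $U$. Since $G_1$ is normal in $G$, it contains all $G$-conjugates of $\mathfrak a$. By the dimension bound, each of them maps to zero in the Lie algebra of $G_l/G_{l+1}$, successively for $l=1,2,\dots$. So they all lie in the Lie algebra of the last group, which fixes $Z(v)$. Therefore $\mathfrak a$ annihilates the whole $G$-orbit of $Z(v)$, and hence $V'$. As $G$ acts trivially modulo $V'$ and $\mathfrak a$ is simple, $\mathfrak a$ annihilates $V_x\otimes V_y$, and hence both factors. This contradicts its action on $U$.\qed

\section{Small $\lambda$ asymptotics and irrational $\beta$}\label{sec:irrational}

In this section $g$ is irrational. Put $\gamma_j=j+j^2g$ and $\nu_j=j+j(j+1)g$.

\begin{proposition}\label{prop:small}
There are formal series $f_j\in\R[[t]]$ with $f_j(0)\ne0$ such that
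\[
M(t)\sim\sum_{j\ge0}t^{\nu_j-1}f_j(t)\qquad\text{as $t\to0$ along $i\R_+$.}
\]
The function $M$ is smooth there, and the expansion can be differentiated any number of times.
\end{proposition}

\begin{proof}
We solve $\cL P=0$ by matched expansions in $\xi$ and in $x=t\xi>0$. The properties of ${}_2F_1$ and of Kummer's function $U$ that we use are in \cite[Chapters 13 and 15]{DLMF}.

\smallskip\noindent\emph{Step 1: the overlap.} Let $\mu=-jg$ with $j\ge0$, or $\mu=1+jg$ with $j\ge1$. There is a unique formal solution
\[
\Psi_\mu=t^{\gamma_j}\xi^\mu\sum_{a,b\ge0}c_{ab}\,x^a\xi^{-b},\qquad c_{00}=1 .
\]
Indeed $g\gamma_j=\mu(\mu-1)$, and in the recursion $c_{ab}$ is multiplied by $ga-l(2\mu-1+l)$, where $l=a-b$. This equals $g(a+2jl)-l(l-1)$ or $g(a-2jl)-l(l+1)$. By irrationality it vanishes only for $a=b=0$. Note that $\Psi_0=1$.

\smallskip\noindent\emph{Step 2: inner series.} Write $\cL=gt\partial_t-L_0-tL_1$, with $L_0=\xi(1+\xi)\partial_\xi^2$ and $L_1=\xi(1+\xi)\partial_\xi$. Up to a constant, $\phi_\mu=\xi\,{}_2F_1(\mu,1-\mu;2;-\xi)$ is the only solution of $L_0\phi=e\phi$, $e=\mu(\mu-1)$, that vanishes at $0$. The identities
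\[
(L_0-e)\big((1+2\xi)\phi_\mu\big)=4L_1\phi_\mu,\qquad(L_0-e)L_1\phi_\mu=e(1+2\xi)\phi_\mu+2L_1\phi_\mu
\]
show that, for irrational $\mu$, $L_1\phi_\mu$ is a combination of $\phi_{\mu\pm1}$. So for $\mu=1+jg$, $j\ge1$, there is a formal solution
\[
P_j^{\rm in}=\sum_{m\ge0}\sum_{|l|\le m}c'_{ml}\,t^{\gamma_j+m}\phi_{\mu+l}(\xi),\qquad c'_{00}=1 .
\]
The denominators $g(m-2jl)-l(l+1)$ in its recursion are nonzero for $m\ge1$. Expand each term at $\xi=\infty$. By Step 1, the result is a combination of $\Psi_{1+jg}$ and $\Psi_{-jg}$. The coefficients are $\Gamma(2\mu-1)/(\Gamma(\mu)\Gamma(\mu+1))$ and the same expression with $1-\mu$ in place of $\mu$. Both are nonzero.

\smallskip\noindent\emph{Step 3: outer series.} In the variables $(x,t)$ we have $\cL=gt\partial_t-N_0-tN_1$, with $N_1=x(\partial_x^2+\partial_x)$ and $N_0=xN_1-gx\partial_x$. Up to a constant, $\psi_\mu=x^\mu e^{-x}U(\mu-g,2\mu-g,x)$ is the only exponentially decaying solution of $N_0\psi=e\psi$, $e=\mu(\mu-1-g)$. It satisfies $N_1\psi=e\psi/x+g\psi'$ and
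\[
(N_0-e)(\psi/x)=(2+g)\psi/x-2\psi'-\psi,\qquad(N_0-e)\psi'=-2e\psi/x-g\psi' .
\]
When $2\mu-g$ is irrational, diagonalizing these relations shows that $N_1\psi_\mu$ is a combination of $\psi_{\mu-1},\psi_\mu,\psi_{\mu+1}$. So for $\mu=-jg$, $j\ge0$, there is a formal solution
\[
P_j^{\rm out}=\sum_{m\ge0}\sum_{|l|\le m}c''_{ml}\,t^{\nu_j+m}\psi_{\mu+l}(x),\qquad c''_{00}=1 .
\]
The denominators $g(m+(2j+1)l)-l(l-1)$ are nonzero for $m\ge1$. Its expansion at $x=0$ is a combination of $\Psi_{-jg}$ and $\Psi_{1+(j+1)g}$. The coefficients are $\Gamma(1+g-2\mu)/\Gamma(1-\mu)$ and $\Gamma(2\mu-1-g)/\Gamma(\mu-g)$, again nonzero.

\smallskip\noindent\emph{Step 4: gluing.} By Steps 2 and 3, we can choose nonzero real numbers $\alpha_0',\alpha_1,\alpha_1',\dots$ in turn so that
\[
1+\sum_{j\ge1}\alpha_jP_j^{\rm in}\qquad\text{and}\qquad\sum_{j\ge0}\alpha_j'P_j^{\rm out}
\]
have the same expansion in the $\Psi_\mu$. Truncate both sums after the power $t^n$, for a large integer $n$. Join them with a smooth cutoff in $|\xi||t|^{1/2}\in[1,2]$, and call the result $P_n$. On the region where it is used, a term carrying the power $t^a$ is $O(|t|^{a/2}e^{-x/2})$. In the overlap the two truncations therefore differ by $O(|t|^{n/2})$, and
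\[
\cL P_n=O(|t|^{n/2}e^{-x/2}).
\]
These bounds persist under $t\partial_t$ and $(1+\xi)\partial_\xi$. They also show that $\int|\partial_\xi P_n|\,|d\xi|$ stays bounded as $t\to0$.

Apply Lemma \ref{lem:P} to $P_n$. The $v_k$ are uniformly bounded. By \eqref{eq:parts}, for each fixed $m$ the source terms $r_k=\int\cL P_n\,d(W^k)$ and their $\theta$-derivatives are $O(k^{-m}|t|^{n/2-m-1})$. Put $r_0=0$ and
\[
\epsilon_k(t)=\int_0^\infty E_k\Big[\exp\Big(-t\int_0^se^{-gs'}S_{s'}\,ds'\Big)\,r_{S_s}(te^{-gs})\Big]ds .
\]
The generator of $S$ maps $k^{-m}\mathbf 1_{k>0}$ to at most $C_m$ times itself, so $E_k[S_s^{-m};S_s>0]\le e^{C_ms}k^{-m}$. For $n$ large compared with $m$ we get $\epsilon_k=O(k^{-m}|t|^{n/2-m-1})$. By Duhamel's principle, $v_k-\epsilon_k$ is a bounded solution of \eqref{eq:u}, so it equals $u_k$. By the equation, each application of $\theta$ to $\epsilon_k$ costs at most a factor $Ck^2$. Taking $m$ and then $n$ large, $M-\int P_n\,d\xi$ and any given number of its derivatives vanish to any given order at $0$.

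\smallskip\noindent\emph{Step 5: integration.} Write the integral of each term of $P_n$ as its finite-part integral over the whole ray, minus the part removed by the cutoff. The removed parts are computed from the common expansion in the overlap, in which the power $\xi^{-1}$ does not occur. They cancel monomial by monomial, up to $O(|t|^{n/2-1})$, and likewise after applying $\theta$.

For irrational $\mu$, two integrations by parts give $\mu(\mu-1)\fp\int\phi_\mu=2\fp\int\phi_\mu$. So the inner terms contribute nothing. The term $P_j^{\rm out}$ contributes $t^{\nu_j-1}$ times a real power series, whose constant term is
\[
\fp\int_0^\infty\psi_{-jg}\,dx=\Gamma(1-jg)\,\Gamma(2+(j+1)g)\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
For $j\ge1$ the exponent $\nu_j$ is irrational, so $\Re\,i^{\nu_j-1}\ne0$. Write $Y=\lambda^g$. By \eqref{eq:RF} and Proposition \ref{prop:small}, $R_\beta$ has the differentiable expansion
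\[
f=\sum_{j\ge0}r_j(\lambda)\,Y^{j(j+1)}\in\CC((\lambda))[[Y]].
\]
Here $r_j$ has order at least $j-1$ in $\lambda$, with equality for $j\ge1$. The Euler operator acts on this ring as $\theta=\lambda\partial_\lambda+gY\partial_Y$.

Suppose that $R_\beta$ satisfies an algebraic differential equation on $(0,\varepsilon)$. Since $g$ is irrational, $f$ satisfies it formally. Choose a nonzero polynomial $Q$ with $Q(\lambda,f,\theta f,\dots,\theta^sf)=0$ whose total degree $D$ in the last $s+1$ variables is minimal. Then the linearization of $Q$ at $f$ is a nonzero differential operator. Take its lowest power of $Y$, and within that its lowest power of $\lambda$. This gives a term $Y^{n_0}\lambda^{n_1}\chi(\theta)$ with $\chi$ a nonzero polynomial.

For large $J$, consider the coefficient of $Y^{J(J+1)+n_0}$ in the equation. It involves no $r_j$ with $j>J$, and it is affine in $r_J$. The terms containing $r_J$ have a sum of $\lambda$-order exactly $J-1+n_1$, because $\chi(\nu_J-1)\ne0$ for large $J$.

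Every other term comes from at most $D$ indices $J>j_1\ge j_2\ge\cdots$ with $\sum j_i(j_i+1)=J(J+1)+n_0$. Its $\lambda$-order is at least $\sum j_i-D$. For the coefficient to vanish, one such term must have $\sum j_i\le J+C$, where $C=D+|n_1|$. Put $\delta=J-j_1\ge1$. Then $\sum_{i\ge2}j_i\le\delta+C$, so
\[
\delta(\delta+2j_1+1)=J(J+1)-j_1(j_1+1)\le\sum_{i\ge2}j_i(j_i+1)\le(\delta+C)(\delta+C+1).
\]
This forces $j_1\le C(C+3)/2$. Since $J(J+1)\le Dj_1(j_1+1)$, that is impossible for large $J$.

Finally, each tower in the introduction has finite transcendence degree over $\CC(\lambda)$, so all its elements satisfy algebraic differential equations. Hence $R_\beta$ is not solvable in any of the senses defined there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} S.~Adachi. Asymptotic analysis of the confluent Dotsenko--Fateev system. arXiv:2610.16970, 2026.

\bibitem{Ao} K.~Aomoto. Jacobi polynomials associated with Selberg integrals. \emph{SIAM J. Math. Anal.}, 18:545--549, 1987.

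\bibitem{AN} T.~Assiotis and J.~Najnudel. Moments of C$\beta$E field partition function, $\Sineb$ correlations and stochastic zeta. arXiv:2602.08739, 2026.

\bibitem{DF} Vl.~S.~Dotsenko and V.~A.~Fateev. Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\le1$. \emph{Nuclear Phys. B}, 251:691--734, 1985.

\bibitem{ForBook} P.~J.~Forrester. \emph{Log-gases and random matrices}. Princeton University Press, 2010.

\bibitem{For21} P.~J.~Forrester. Differential identities for the structure function of some random matrix ensembles. \emph{J. Stat. Phys.}, 183(2), 2021.

\bibitem{FJM} P.~J.~Forrester, B.~Jancovici, and D.~S.~McAnally. Analytic properties of the structure function for the one-dimensional one-component log-gas. \emph{J. Stat. Phys.}, 102:737--780, 2001.

\bibitem{FJ} J.~Fres\'an and P.~Jossen. A non-hypergeometric $E$-function. \emph{Ann. of Math.}, 194:903--942, 2021.

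\bibitem{Ha} Z.~N.~C.~Ha. Fractional statistics in one dimension: view from an exactly solvable model. \emph{Nuclear Phys. B}, 435:604--636, 1995.

\bibitem{K1} N.~M.~Katz. \emph{Gauss sums, Kloosterman sums, and monodromy groups}. Princeton University Press, 1988.

\bibitem{K2} N.~M.~Katz. \emph{Exponential sums and differential equations}. Princeton University Press, 1990.

\bibitem{LQVV} Y.~Li, Y.~Qu, B.~Valk\'o, and B.~Vir\'ag. Analyticity of $\Sineb$ pair correlations. arXiv:2611.26344, 2026.

\bibitem{LR} L.~Lipshitz and L.~A.~Rubel. A gap theorem for power series solutions of algebraic differential equations. \emph{Amer. J. Math.}, 108:1193--1213, 1986.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem{Ok} A.~Okounkov. On $n$-point correlations in the log-gas at rational temperature. Preprint, 1997.

\bibitem{PS} M.~van der Put and M.~F.~Singer. \emph{Galois theory of linear differential equations}. Springer, 2003.

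\bibitem{six} S.~Qiu, Y.~Qu, L.~Yuan, B.~Valk\'o, and S.~Venancio. The pair correlation function of the $\operatorname{Sine}_6$ process. arXiv:2607.26223, 2026.

\bibitem{QV} Y.~Qu and B.~Valk\'o. On the pair correlation function of the $\Sineb$ process. arXiv:2509.15446, 2025.

\bibitem{Si} M.~F.~Singer. Solving homogeneous linear differential equations in terms of second order linear differential equations. \emph{Amer. J. Math.}, 107:663--696, 1985.

\bibitem{VV} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.}, 177:463--508, 2009.

\end{thebibliography}
\end{document}
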